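\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Het}[1]{H_{\text{\rm\'et}}^{#1}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
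\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$p$-adic Tate conjectures]{$p$-adic Tate conjectures: classification and counter-examples over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregory and Liedtke disproved Raskind's $p$-adic Tate conjecture with an abelian surface over $\QQ_p$, for $p\equiv1\bmod 3$.
For every $p$ and in every codimension, we classify the abelian varieties over $\QQ_p$ with split toric reduction that satisfy this conjecture.
Over an arbitrary $p$-adic field, we determine the endomorphism types for which the conjecture for divisors holds always, sometimes, or never, and we give the sharp bound for the number of missing divisor classes.

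We obtain counter-examples defined over $\QQ$ for every $p$ and in every dimension $g\geq2$.
Finally, we construct abelian varieties over $\QQ$ with split toric reduction at $p$ and no common geometric isogeny factor, all of whose Tate modules are isomorphic under the decomposition group at $p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a finite extension of $\QQ_p$ with absolute Galois group $G_K$.
A smooth projective variety $X$ over $K$ has cycle class maps
\begin{equation*}\tag{$\star_k$}
 \CH^k(X)\otimes\QQ_p\,\longrightarrow\,\Het{2k}\left(X_{\overline K},\QQ_p(k)\right)^{G_K}.
\end{equation*}
We call the elements of the target \emph{Tate classes}.
We write $\tau(X)$ for the dimension of the target of $(\star_1)$ and $\rho(X)$ for the geometric Picard rank.
For abelian varieties $A$ and $B$ over $K$, there is also the injection
\begin{equation*}\tag{$\star\star$}
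 \Hom(A,B)\otimes\QQ_p\,\longrightarrow\,\Hom_{G_K}\left(V_p(A),V_p(B)\right).
\end{equation*}

\subsection{Raskind's conjecture}
Raskind \cite{Ra} conjectured that $(\star_k)$ is surjective whenever $X$ has totally degenerate reduction.
We call an abelian variety over $K$ \emph{totally degenerate} if it has split toric reduction.
This agrees with Raskind's condition after a finite extension of $K$ \cite[Proposition 4.6]{GL}, and such extensions do not affect surjectivity (Proposition \ref{prop: dictionary}).

The map $(\star\star)$ is surjective for Tate elliptic curves, see \cite[Appendix A.1.4]{Se} and \cite[\S4.1]{RX2}.
Gregory and Liedtke proved that $(\star_1)$ and $(\star\star)$ are surjective for products of such curves \cite[\S5.1]{GL}.
On the other hand, for $p\equiv 1\bmod 3$, they found a Tate elliptic curve $A$ and a totally degenerate abelian surface $B$ over $\QQ_p$ such that neither $(\star\star)$ nor $(\star_1)$ for $B$ is surjective \cite[Theorem 6.1]{GL}.
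They expected similar examples for all $p$.

This leaves open for which abelian varieties the conjecture is true.
It also leaves open the case of varieties defined over number fields, since $B$ is constructed from its $p$-adic periods.
That case is the one which matters for the classical Tate conjecture, see \cite[\S1.2]{GL}.
We address both problems, starting from the $\LL$-invariant $\LL(A)$ of \cite{GL}, a square matrix of size $\dim A$ with entries in $K$.

\subsection{Classification}
Over $\QQ_p$, the answer is complete.

\begin{Theoremx}[Theorem \ref{thm: Qp}]
 Let $p$ be any prime and let $A$ be a totally degenerate abelian variety of dimension $g$ over $\QQ_p$. Then $\tau(A)\geq g$.
 Let $A_1,\dots,A_s$ represent the isogeny classes of simple factors of $A$ and let $1\leq k\leq g-1$.
 The map $(\star_k)$ is surjective if and only if
 \begin{enumerate}
  \item each $\End(A_i)\otimes\QQ$ is a totally real field of degree $\dim A_i$, and
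  \item the product of the characteristic polynomials of the $\LL(A_i)$ is separable.
 \end{enumerate}
\end{Theoremx}

Over larger fields, the answer depends on $[K:\QQ_p]$.
If $A$ is simple and $D=\End(A)\otimes\QQ$ has centre $Z$, we set $r:=\dim A/\sqrt{[D:\QQ][Z:\QQ]}$ and define, in terms of the Albert type of $D$,
\begin{equation}\label{eq: delta}
 \delta(A):=\begin{cases}
  1&\text{for type I with }r=1,\\
  3&\text{for type III with }r=6\text{ and for type IV with }r=2,\\
  4&\text{for type III with }r=4,\\
  2&\text{otherwise.}
 \end{cases}
\end{equation}
In general, $\delta(A)$ is the maximum of these numbers over the simple factors of $A$.

\begin{Theoremx}[Theorems \ref{thm: defect} and \ref{thm: threshold}]
 Let $A$ be a totally degenerate abelian variety of dimension $g\geq2$ over a $p$-adic field $K$.
 \begin{enumerate}
  \item If $[K:\QQ_p]<\delta(A)$, then $(\star_k)$ is not surjective for any $1\leq k\leq g-1$.
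  \item If $[K:\QQ_p]\geq\delta(A)$, for example if $[K:\QQ_p]\geq4$, then $(\star_1)$ is surjective for a general deformation of $A$ with the same endomorphism algebra.
  \item We have $\tau(A)-\rho(A)\leq g(g-1)/2$. This bound is attained for every $K$ and every $g$.
 \end{enumerate}
\end{Theoremx}

Theorem \ref{thm: threshold} also lists the endomorphism types for which no counter-example exists.

\subsection{Counter-examples over $\QQ$}
For every $p$ and every $g\geq2$, the first theorem yields a Jacobian of dimension $g$ over $\QQ$ that violates Raskind's conjecture in all codimensions $1,\dots,g-1$, over every finite extension of $\QQ_p$ (Corollary \ref{cor: jacobians}).
For $p\geq7$, a similar count gives quartic K3 surfaces over $\QQ$ with $\rho=1$ and $\tau\geq18$ (Example \ref{ex: K3}).

One might still hope that, for abelian varieties over number fields, the local Galois representation at a totally degenerate place determines the geometric isogeny class, as it does for elliptic curves.
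This is false as well.

\begin{Theoremx}[Theorem \ref{thm: isogeny}]
 For every finite set $\Sigma$ of primes, there exist non-zero abelian varieties $A$ and $B$ over $\QQ$, totally degenerate at all $p\in\Sigma$, such that
 $$
  \Hom(A_{\overline\QQ},B_{\overline\QQ})=0\qquad\text{and}\qquad T_\ell(A)\cong T_\ell(B)\ \text{ as $G_{\QQ_p}$-modules}
 $$
 for all $p\in\Sigma$ and all primes $\ell$, including $\ell=p$.
\end{Theoremx}

These varieties are Weil restrictions of absolutely simple eightfolds over a number field.
We do not bound the degree of that field, and we do not know whether $A$ can be an elliptic curve.

\subsection{Organisation}
Section \ref{sec: generalities} expresses $(\star_k)$ and $(\star\star)$ through the $\LL$-invariant.
In Section \ref{sec: Qp}, we treat the field $\QQ_p$, and in Section \ref{sec: K}, its finite extensions.
Section \ref{sec: isogeny} contains the construction of the eightfolds and their descent to a number field.

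\section*{Notations and Conventions}
The degree $[K:\QQ_p]$ is denoted by $d$.
The valuation $\nu_p$ and the logarithm $\log_p$ on $K^\times$ satisfy $\nu_p(p)=1$ and $\log_p(p)=0$.
We abbreviate $\End^0(A):=\End(A)\otimes\QQ$, and $W_p:=W\otimes\QQ_p$ for a $\QQ$-vector space $W$.
Subalgebras contain $1$.

\section{Generalities}\label{sec: generalities}

In this section, we collect the linear algebra attached to a totally degenerate abelian variety.
Much of it is a coordinate-free form of \cite[\S4]{GL}.

\subsection{Setup}
We use the following facts on uniformisation, see \cite{BL} and \cite[Chapter 6]{FvdP}.
A totally degenerate abelian variety $A$ over $K$ is the quotient of a split torus with character group $\Xi$ by a lattice $\Lambda$.
Let $q:\Lambda\times\Xi\to K^\times$ be the evaluation pairing.
Homomorphisms between such quotients are the homomorphisms of tori that respect the lattices.
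The group $\NS(A_{\overline K})$ consists of the homomorphisms $\lambda:\Lambda\to\Xi$ for which $q(y,\lambda y')$ is symmetric.
Such a $\lambda$ is ample if and only if $\nu_p\,q(y,\lambda y')$ is positive definite, and every quotient that admits an ample $\lambda$ is algebraic.

Fix an ample $\lambda$ and put $W:=\Lambda\otimes\QQ$.
Define a positive definite symmetric form $b$ on $W$ and an element $\LL=\LL(A)\in\End(W)\otimes K$ by
$$
 b(y,y')=\nu_p\,q(y,\lambda y'),\qquad b(\LL y,y')=\log_p q(y,\lambda y').
$$
The element $\LL$ does not depend on $\lambda$.
If $f\mapsto f^*$ denotes the adjoint with respect to $b$, then $\LL^*=\LL$.
We fix a $\QQ_p$-basis $\varepsilon_1,\dots,\varepsilon_d$ of $K$ and write $\LL=\sum\LL_i\varepsilon_i$, with self-adjoint $\LL_i\in\End(W_p)$.

\begin{Lemma}\label{lem: image}
 For a suitable identification $V_p(A)\cong W_p\oplus W_p$, the Zariski closure of the image of $G_K$ consists of the matrices
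 $$
  \begin{pmatrix}c&u\\0&1\end{pmatrix},\qquad c\in\GG_m,\quad u\in\langle1,\LL_1,\dots,\LL_d\rangle,
 $$
 and $c$ restricts to the cyclotomic character $\chi$.
\end{Lemma}

\begin{proof}
The representation $V_p(A)$ is an extension of $W_p$ by $\Hom(\Xi,\QQ_p(1))$, and its class is the Kummer class of $q$.
Identify $\Hom(\Xi,\QQ)$ with $W$ using $\nu_p\,q$.
Identify $H^1(G_K,\QQ_p(1))$ with $\QQ_p\oplus K$ using $(\nu_p,\log_p)$, and let $\kappa_0,\dots,\kappa_d$ be cocycles representing $(1,0),(0,\varepsilon_1),\dots,(0,\varepsilon_d)$.
For a suitable linear splitting, $\sigma\in G_K$ then acts with $c=\chi(\sigma)$ and $u=\kappa_0(\sigma)+\sum_{i\geq1}\kappa_i(\sigma)\LL_i$.
Since $H^1(\chi(G_K),\QQ_p(1))=0$, the $\kappa_i$ restrict to linearly independent homomorphisms on $\ker\chi$.
Hence the closure contains all the displayed matrices with $c=1$.
As $\chi$ has infinite image, the lemma follows.
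\end{proof}

\subsection{Tate classes}

\begin{Proposition}\label{prop: dictionary}
 Let $A$ and $A'$ be totally degenerate over $K$, with triples $(W,b,\LL)$ and $(W',b',\LL')$.
 \begin{enumerate}
  \item The solutions of $f\LL=\LL'f$ in $\Hom(W,W')$ form the space $\Hom(A,A')\otimes\QQ$. Those in $\Hom(W_p,W'_p)$ form $\Hom_{G_K}(V_p(A),V_p(A'))$.
  \item We have
  \begin{align*}
   \rho(A)&=\dim_\QQ\{f\in\End(W)\mid f=f^*,\ f\LL=\LL f\},\\
   \tau(A)&=\dim_{\QQ_p}\{f\in\End(W_p)\mid f=f^*,\ f\LL=\LL f\}.
  \end{align*}
  \item The images and targets of $(\star_k)$ and $(\star\star)$ do not change under finite extensions of $K$. In particular, $(\star_1)$ is surjective if and only if $\rho(A)=\tau(A)$.
  \item Up to rescaling $b$, every triple with $b$ positive definite and $\LL=\LL^*$ comes from a totally degenerate abelian variety over $K$, which is unique up to isogeny.
 \end{enumerate}
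\end{Proposition}

\begin{proof}
Claim (1) is \cite[Propositions 4.14 and 4.16]{GL}.

The kernel of $(\nu_p,\log_p)$ on $K^\times$ is finite.
So $\lambda f$ lies in $\NS(A_{\overline K})\otimes\QQ$ if and only if $b(y,fy')$ and $b(\LL y,fy')$ are symmetric, which gives the formula for $\rho$.
A Tate class of degree $2$ is an alternating form on $V_p(A)$ that the group of Lemma \ref{lem: image} multiplies by $c$.
The diagonal matrices force it to have the shape
$$
 \big((x,y),(x',y')\big)\mapsto b(x,fy')-b(x',fy)
$$
with $f\in\End(W_p)$.
Invariance under the unipotent matrices says that $b(uy,fy')$ is symmetric for $u=1,\LL_1,\dots,\LL_d$.
This proves (2).

The group of Lemma \ref{lem: image} is connected, so open subgroups of $G_K$ have the same invariants as $G_K$.
Taking traces of cycles and using (1), we obtain (3).

For (4), choose a basis $y_j$ of $W$ and rescale $b$ such that $b(y_i,y_j)\in\ZZ$ and $b(\LL y_i,y_j)\in p^2\mathcal O_K$.
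The symmetric period matrix with entries $p^{b(y_i,y_j)}\exp b(\LL y_i,y_j)$ has the required triple.
Uniqueness follows from (1).
\end{proof}

\begin{Corollary}\label{cor: reductions}
 Let $A$ and $A'$ be totally degenerate over $K$ and let $g=\dim A$.
 \begin{enumerate}
  \item The map $(\star_1)$ is surjective for $A\times A'$ if and only if it is surjective for $A$ and for $A'$, and $(\star\star)$ is surjective for $(A,A')$.
  \item If $(\star\star)$ is surjective for $(A,A)$, or if $(\star_k)$ is surjective for $A$ and some $1\leq k\leq g-1$, then $(\star_1)$ is surjective for $A$.
 \end{enumerate}
\end{Corollary}

\begin{proof}
For (1), decompose the self-adjoint endomorphisms of $W\oplus W'$ into blocks.
For the first case of (2), pass to self-adjoint elements.
In the second case, let $\eta$ be an ample class and $\alpha$ a Tate class of degree $2$.
Then $\eta^{k-1}\alpha$ is in the image of $(\star_k)$, so $\eta^{g-2}\alpha$ is in the span of the classes of curves.
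After embedding $\overline K$ into $\CC$, the hard Lefschetz theorem and the theorem on $(1,1)$-classes show that this span has dimension $\rho(A)$.
As $\alpha\mapsto\eta^{g-2}\alpha$ is injective, we get $\tau(A)\leq\rho(A)$.
\end{proof}

\section{Classification over $\QQ_p$}\label{sec: Qp}

Over $\QQ_p$, Tate classes are governed by the centraliser of a single matrix, and such a centraliser is always large.

\subsection{Abelian varieties}
The next lemma is classical linear algebra.

\begin{Lemma}\label{lem: centraliser}
 Let $L$ be a self-adjoint endomorphism of a non-degenerate quadratic space of dimension $g$ in characteristic zero, and let $z$ be the dimension of its centraliser.
 The self-adjoint elements of this centraliser form a space of dimension $(g+z)/2$.
 This number is at least $g$, and it is at most $g(g-1)/2+1$ unless $L$ is a scalar.
\end{Lemma}

\begin{proof}
The map $[L,-]$ sends self-adjoint endomorphisms to skew-adjoint ones and vice versa.
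Up to sign, these two maps are transposes of each other for the trace form.
So both have rank $(g^2-z)/2$, which gives the formula.
By the Jordan normal form, $z$ is the sum of the squares of the parts of a partition of $g$, and this partition has a single part only if $L$ is a scalar.
Thus $z\geq g$, and $z\leq(g-1)^2+1$ for non-scalar $L$.
\end{proof}

\begin{Theorem}\label{thm: Qp}
 Let $A$ be totally degenerate of dimension $g\geq2$ over $\QQ_p$ and isogenous to $\prod A_i^{n_i}$, where the $A_i$ are simple and pairwise non-isogenous and $n_i\geq1$.
 Then $\tau(A)\geq g$, and the following are equivalent:
 \begin{enumerate}
  \item $(\star_k)$ is surjective for $A$ and some $1\leq k\leq g-1$.
  \item $(\star_k)$ is surjective for all powers of $A$ and all $k$.
  \item $(\star\star)$ is surjective for $(A,A)$.
  \item Each $\End^0(A_i)$ is a totally real field of degree $\dim A_i$, and the product of the characteristic polynomials of the $\LL(A_i)$ is separable.
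 \end{enumerate}
\end{Theorem}

\begin{proof}
The inequality holds in every dimension, by Proposition \ref{prop: dictionary} and Lemma \ref{lem: centraliser}.

Assume one of (1), (2), (3).
By Corollary \ref{cor: reductions}, $(\star_1)$ is surjective for each $A_i$, and $\Hom_{G_{\QQ_p}}(V_p(A_i),V_p(A_j))=0$ for $i\neq j$.
The latter means that $\LL(A_i)$ and $\LL(A_j)$ have no common eigenvalue.
The space $W_i$ of $A_i$ is a module over the division algebra $D_i=\End^0(A_i)$, so
$$
 \dim A_i\,\leq\,\tau(A_i)\,=\,\rho(A_i)\,\leq\,[D_i:\QQ]\,\leq\,\dim A_i .
$$
Hence every element of $D_i$ is self-adjoint, and $D_i$ is a totally real field of degree $\dim A_i$.
It is its own centraliser in $\End(W_i)$, so $\LL(A_i)$ lies in $D_i\otimes\QQ_p$ and is semi-simple.
By Lemma \ref{lem: centraliser}, the centraliser of $\LL(A_i)$ has dimension $\dim A_i$, so its eigenvalues are distinct.
This proves (4).

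Now assume (4). It is inherited by powers, so we only need to consider $A=\prod A_i^{n_i}$.
Put $Z=\prod D_i$.
Then $\LL\in Z_p$, and separability gives $\QQ_p[\LL]=Z_p$.
The centralisers of $\LL$ in $\End(W)$ and in $\End(W_p)$ are therefore $\End_Z(W)$ and $\End_Z(W)\otimes\QQ_p$.
This proves (3) and the surjectivity of $(\star_1)$.

To prove (2), let $\sltwo\otimes Z_p$ act on $V:=V_p(A)=\QQ_p^2\otimes W_p$, and let $e,h,f$ be the standard basis of $\sltwo$.
By Lemma \ref{lem: image}, an element $\alpha\in\bigwedge^{2k}V^\vee$ is a Tate class if and only if it is killed by $h\otimes1$, $e\otimes1$, and $e\otimes\LL$.
Such an $\alpha$ is a highest weight vector of weight zero, so it is killed by $\sltwo\otimes1$.
Its annihilator is a Lie algebra, and thus contains $\sltwo\otimes\LL$.
Since $\sltwo$ is perfect, it contains all $\sltwo\otimes\LL^n$.
So the Tate classes are exactly the invariants of $\sltwo\otimes Z_p$.

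We conclude as in the analogous case of Hodge classes \cite{Ri}.
Over $\Qpbar$, this Lie algebra is a product of copies of $\sltwo$, and $V$ is a sum of standard representations of the factors.
By the first fundamental theorem of invariant theory, the invariants in $\bigwedge V^\vee$ are generated in degree $2$.
Hence all Tate classes are polynomials in divisor classes.
\end{proof}

\subsection{Jacobians over $\QQ$}

\begin{Corollary}\label{cor: jacobians}
 Let $\Sigma$ be a finite set of primes and $g\geq2$.
 There is a hyperelliptic curve of genus $g$ over $\QQ$ whose Jacobian $J$ is totally degenerate at all $p\in\Sigma$ and has $\End(J_{\overline\QQ})=\ZZ$.
 For $p\in\Sigma$ and every finite extension $K/\QQ_p$, we have $\rho(J_K)=1$ and $\tau(J_K)\geq g$.
 Neither $(\star\star)$ for $(J_K,J_K)$ nor any $(\star_k)$ with $1\leq k\leq g-1$ is surjective.
\end{Corollary}

\begin{proof}
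Consider the projective curves $y^2=f(x)$, with $f$ monic of degree $2g+2$.
For $f_0=\prod_{i=0}^g(x-i)^2$, we get a stable curve that consists of two lines glued at $g+1$ rational points.
Gluing two copies of the stable model of the pointed line $(\PP^1;0,\dots,g)$ gives its stable model over $\ZZ_p$.
In the special fibre, all components are projective lines over $\FF_p$ and all nodes are rational.

Embed this model tricanonically, and extend the embedding of its generic fibre to a Zariski neighbourhood of $f_0$ over $\QQ_p$.
We get a morphism to the scheme $H_g$ of tricanonically embedded stable curves \cite[\S1]{DM}.
The $\ZZ_p$-points of $H_g$ with given reduction form an open subset of $H_g(\QQ_p)$.
So every separable $f$ that is $p$-adically close to $f_0$ gives a curve with the same stable reduction, and its Jacobian is totally degenerate.

By weak approximation, we can choose $f\in\QQ[x]$ close to $f_0$ at all $p\in\Sigma$, with factorisations modulo three further primes that force its Galois group to be the full symmetric group.
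For such polynomials of degree at least $5$, Zarhin \cite{Za} proved that $\End(J_{\overline\QQ})=\ZZ$.
Now apply Theorem \ref{thm: Qp} and Proposition \ref{prop: dictionary}(3).
\end{proof}

\subsection{Other varieties}
The inequality $\tau(A)\geq g$ has a general form.
Following \cite[\S1.2]{RX2}, totally degenerate reduction is called \emph{split} if, up to torsion, all cycle classes on the strata of the special fibre are defined over the residue field.

\begin{Proposition}
 If a smooth projective variety $X$ over $K$ has split totally degenerate reduction, then $\tau(X)\geq h^{1,1}-(d+1)h^{0,2}$.
\end{Proposition}

\begin{proof}
By \cite[Theorem 3]{RX1}, with the ranks given by ordinarity as in \cite[Proposition 3.12]{GL}, the representation $\Het2(X_{\overline K},\QQ_p(1))$ contains an extension of $\QQ_p^{h^{1,1}}$ by $\QQ_p(1)^{h^{0,2}}$.
The invariants of this extension form the kernel of the boundary map $\QQ_p^{h^{1,1}}\to H^1(G_K,\QQ_p(1))^{h^{0,2}}$, whose target has dimension $(d+1)h^{0,2}$.
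\end{proof}

\begin{Example}\label{ex: K3}
Van Luijk \cite[Theorem 3.1]{vL} gave a class of quartic forms modulo $6$, all of whose members define K3 surfaces over $\QQ$ with $\rho=1$.
For $p\geq7$, choose a member congruent to
$$
 x_0x_1x_2x_3+p\Big(4\sum_ix_i^4-17\sum_{i<j}x_i^2x_j^2\Big)\pmod{p^2}.
$$
Modulo $p$, the form in brackets has four distinct rational zeros on each edge of the coordinate tetrahedron, and none at the vertices.
The model over $\ZZ_p$ is strictly semi-stable away from these $24$ points, where it has the local equation $xy=pz$.
Blowing up the four planes in turn gives a strictly semi-stable model whose components are planes blown up in rational points.
So the reduction is split totally degenerate, and $\tau\geq18$ over $\QQ_p$.
\end{Example}

\section{Arbitrary $p$-adic fields}\label{sec: K}

We now determine how badly $(\star_1)$ can fail over $K$, and which endomorphism algebras force it to fail.

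\subsection{The sharp bound}

\begin{Theorem}\label{thm: defect}
 Let $K$ be a $p$-adic field and $g\geq2$.
 \begin{enumerate}
  \item Every totally degenerate $A$ of dimension $g$ over $K$ satisfies $\tau(A)-\rho(A)\leq g(g-1)/2$.
  \item There is a totally degenerate $B$ of dimension $g$ over $K$ with $\End(B)=\ZZ$ for which equality holds.
  For $E=\GG_m/p^\ZZ$, we have $\Hom(E,B)=0$, whereas $\Hom_{G_K}(V_p(E),V_p(B))$ has dimension $g-1$.
 \end{enumerate}
\end{Theorem}

\begin{proof}
If all $\LL_i$ are scalars, then $\rho(A)=\tau(A)$.
Otherwise, Lemma \ref{lem: centraliser} gives $\tau(A)\leq g(g-1)/2+1$, and $\rho(A)\geq1$.

For (2), take $W=\QQ^g$ with the standard form and $\LL=vv^t$, where $v\in\QQ_p^g$ has algebraically independent coordinates.
A rational matrix that commutes with $\LL$ commutes with all symmetric matrices, so it is a scalar.
Moreover, $\LL$ is diagonalisable of rank one, so $z=(g-1)^2+1$ in Lemma \ref{lem: centraliser}.
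Since $\LL(E)=0$, all claims follow from Proposition \ref{prop: dictionary}.
\end{proof}

\subsection{Endomorphism types}
Let $A$ be totally degenerate over $K$, let $D=\End^0(A)$, and let $Z$ be its centre.
Put $C:=\End_D(W)$ and let $C^+$ be the space of self-adjoint elements of $C$.
Then $\LL\in C^+\otimes K$, and so $D$ is the centraliser of $C^+$.

By Proposition \ref{prop: dictionary}(4), each $\LL'\in C^+\otimes K$ defines an abelian variety $A_{\LL'}$ with triple $(W,b,\LL')$ and with $D\subseteq\End^0(A_{\LL'})$.
These are the deformations referred to in the introduction.
We say that $A_{\LL'}$ has \emph{the same type} as $A$ if $\End^0(A_{\LL'})=D$.
In this case, $\delta(A_{\LL'})=\delta(A)$.

\begin{Theorem}\label{thm: threshold}
 Let $\delta(A)$ be as in \eqref{eq: delta}.
 \begin{enumerate}
  \item If $d<\delta(A)$, then neither $(\star\star)$ for $(A,A)$ nor any $(\star_k)$ with $1\leq k<\dim A$ is surjective.
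  \item If $d\geq\delta(A)$, then for all $\LL'$ in a non-empty Zariski open subset of the $\QQ_p$-vector space $C^+\otimes K$, the variety $A'=A_{\LL'}$ has the same type as $A$, and both $(\star_1)$ for $A'$ and $(\star\star)$ for $(A',A')$ are surjective.
  \item The map $(\star_1)$ is surjective for all $A_{\LL'}$ of the same type as $A$ if and only if $\delta(A)=1$ and every proper $\QQ_p$-subalgebra of $Z_p$ is contained in $Z'_p$ for some proper $\QQ$-subalgebra $Z'\subset Z$.
 \end{enumerate}
\end{Theorem}

The condition in (3) holds for products of Tate elliptic curves, which is the case treated in \cite[\S5.1]{GL}.
It also holds for simple abelian surfaces with real multiplication.

We prepare the proof by describing $W\otimes\Qpbar$ for simple $A$.
The involution $*$ is positive on $D$.
By Albert's classification \cite[\S21]{MuAV}, $W\otimes\Qpbar$ is an orthogonal sum of blocks, indexed by the embeddings of the maximal totally real subfield $Z_0\subseteq Z$.
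With $\dim N=\sqrt{[D:Z]}$ and $\dim R=r$, these blocks are:
\begin{itemize}
 \item[(O)] $N\otimes R$, with symmetric forms on both factors, for types I and II;
 \item[(S)] $N\otimes R$, with symplectic forms on both factors, for type III;
 \item[(U)] $(N\otimes R)\oplus(N^\vee\otimes R^\vee)$, with the hyperbolic form, for type IV.
\end{itemize}
In cases (O) and (S), the algebras $D$ and $C$ act through $\End(N)$ and $\End(R)$.
In case (U), they act through $\End(N)\times\End(N^\vee)$ and $\End(R)\times\End(R^\vee)$, and the self-adjoint elements of the latter are the pairs $(X,X^t)$.

Case (S) with $r=2$ and case (U) with $r=1$ do not occur.
There, we would have $C^+=Z_0$ and hence $D=\End_{Z_0}(W)$, which is not of type III or IV.

\begin{Lemma}\label{lem: generators}
 If $A$ is simple, the factor of $C\otimes\Qpbar$ belonging to a block is generated by $\delta(A)$ self-adjoint elements.
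\end{Lemma}

\begin{proof}
Let $\Delta$ denote a diagonal matrix with distinct scalar entries.
In case (O), there is nothing to prove for $r=1$.
For $r\geq2$, take $\Delta$ and the matrix with all entries $1$.

In case (U), pairs $(X_i,X_i^t)$ generate as soon as the $X_i$ generate $\End(R)$ and are not simultaneously conjugate to their transposes.
For $r\geq3$, take $\Delta$ and the permutation matrix of an $r$-cycle.
A conjugating matrix would be diagonal, but the second matrix and its transpose have different supports.
For $r=2$, take a basis of the three-dimensional space of traceless matrices.
This works because transposition is not an algebra automorphism.

In case (S) with $r=6$, write $R=R_0\oplus R_0^\vee$ with Lagrangian summands.
The self-adjoint endomorphisms are the matrices $\left(\begin{smallmatrix}X&Y\\Y'&X^t\end{smallmatrix}\right)$ with $Y,Y'$ skew-symmetric.
By case (U), two of them generate $\End(R_0)\times\End(R_0^\vee)$.
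Together with a third one that has $Y\neq0$ and $Y'\neq0$, they generate $\End(R)$.

For the other $r=2s$, identify $\End(R)$ with $\Mat_s(H)$ and the conjugate transpose, where $H=\Mat_2(\Qpbar)$ is the split quaternion algebra.
Let $x,y$ generate $H$.
If $s\geq4$, take $\Delta$ and a hermitian matrix $(a_{ij})$ with all $a_{1j}=1$, $a_{23}=x$, and $a_{24}=y$.
If $s=2$, take $\Delta$ and the matrices $\left(\begin{smallmatrix}0&a\\\bar a&0\end{smallmatrix}\right)$ for $a=1,x,y$.
In both cases, the algebra generated contains the matrix units, and then also their multiples by $x$ and $y$.
\end{proof}

The next lemma shows that the values $3$ and $4$ cannot be lowered.
Its second part concerns generic stabilisers of the kind tabulated by Elashvili \cite{El}; we give a direct proof.

\begin{Lemma}\label{lem: exceptional}
 Let $R$ be an $r$-dimensional vector space over $\Qpbar$.
 \begin{enumerate}
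  \item If $r=2$ and $X_1,X_2\in\End(R)$, there is a symmetric $\beta:R\to R^\vee$ with $\beta\neq0$ and $\beta X_i=X_i^t\beta$ for $i=1,2$.
  \item Let $R$ be symplectic. Suppose we are given three self-adjoint endomorphisms if $r=4$, or two if $r=6$. Then some non-zero skew-adjoint endomorphism commutes with all of them.
 \end{enumerate}
\end{Lemma}

\begin{proof}
In (1), each $X_i$ imposes at most one linear condition on a three-dimensional space.

If $r=4$, the traceless self-adjoint endomorphisms form the standard representation $U$ of $\mathfrak{sp}_4\cong\mathfrak{so}(U)=\bigwedge^2U$, with $\dim U=5$.
Choose independent $u,v\in U$ orthogonal to the traceless parts of the three given elements, and take $u\wedge v$.

If $r=6$, write $R=R_0\oplus R_0^\vee$ as above and consider the morphism
$$
 (\gamma,X_1,X_2)\,\longmapsto\,\big(\gamma\diag(X_i,X_i^t)\gamma^{-1}\big)_{i=1,2}
$$
from the $39$-dimensional variety $\Sp(R)\times\End(R_0)^2$ to the $30$-dimensional space of self-adjoint pairs.
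Take a pair that generates $\End(R_0)\times\End(R_0^\vee)$.
In the fibre over it, $\gamma$ must permute $R_0$ and $R_0^\vee$, and $\gamma$ determines the $X_i$.
This fibre is therefore non-empty of dimension at most $9$, and so the morphism is dominant.
Every pair in the image commutes with the skew-adjoint element $\gamma\diag(1,-1)\gamma^{-1}$.
The existence of a non-zero solution to a system of linear equations is a closed condition, so the claim holds for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: threshold}]
(1) By Corollary \ref{cor: reductions}, we may assume that $A$ is simple and need only treat $(\star_1)$.
If $d=1$, Theorem \ref{thm: Qp} applies.
Otherwise, $\delta(A)\geq3$ and Lemma \ref{lem: exceptional} applies to the action of $\LL_1,\dots,\LL_d$ on a block.
It suffices to find a self-adjoint endomorphism of this block that commutes with the $\LL_i$ and does not come from $D\otimes\Qpbar$.

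In case (U), take $\gamma\otimes\beta:N\otimes R\to N^\vee\otimes R^\vee$ with $\gamma\neq0$ symmetric, extended by zero.
It does not preserve the two summands.
In case (S), take $\gamma\otimes f$, where $\gamma\neq0$ is skew-adjoint on $N$ and $f$ is the element from Lemma \ref{lem: exceptional}(2).
It does not lie in $\End(N)\otimes1$, since $f$ is not a scalar.

(2) The tuples $(\LL'_1,\dots,\LL'_d)\in(C_p^+)^d$ that generate $C_p$ form a Zariski open set, and we can test its non-emptiness over $\Qpbar$.
There, $C$ becomes the product of the algebras of Lemma \ref{lem: generators} for the distinct simple factors of $A$.
Choose generators in each of them.
After adding scalars to the first generators, their spectra in different blocks are disjoint, and then the resulting tuple generates the product.
For $\LL'$ in this open set, the centralisers of $\LL'$ in $\End(W)$ and $\End(W_p)$ are $D$ and $D_p$.

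(3) Suppose $\delta(A)\geq2$.
Choose $\LL'\in C^+_p$ whose coordinates in a basis of $C^+$ are linearly independent over $\QQ$.
Its centraliser in $\End(W)$ is that of $C^+$, namely $D$.
So $A_{\LL'}$ has the same type as $A$ and descends to $\QQ_p$.
It is a counter-example by (1) and Proposition \ref{prop: dictionary}(3).

Suppose $\delta(A)=1$, so that $C=C^+=Z$.
Given $\LL'$, let $\mathcal B\subseteq Z_p$ be the algebra generated by the $\LL_i'$.
Every subalgebra of $Z_p$ arises in this way, since \'etale $\QQ_p$-algebras are generated by one element.
Let $Z'\subseteq Z$ be the smallest subalgebra with $\mathcal B\subseteq Z'_p$.
Then $\End^0(A_{\LL'})=\End_{Z'}(W)$, so the type is that of $A$ if and only if $Z'=Z$.
In this case, $(\star_1)$ is surjective if $\mathcal B=Z_p$.
If $\mathcal B\neq Z_p$, then two eigenspaces of $Z$ in $W\otimes\Qpbar$ lie in the same eigenspace of $\mathcal B$.
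A non-zero map between them, added to its adjoint, shows that $\tau>\rho$.
\end{proof}

\section{A counter-example to the isogeny theorem}\label{sec: isogeny}

In this section, we construct two families of abelian eightfolds over a common six-dimensional base, whose Tate modules agree on an open set of $\QQ_p$-points.
Because the base is algebraic over $\QQ$, this open set contains algebraic points.
Over $\CC$, these are the two half-spin families for $\mathrm{SO}(2,6)$ that go back to Satake \cite{Sa} and Kuga--Satake \cite{KS}.

\begin{Theorem}\label{thm: isogeny}
 Let $\Sigma$ be a finite set of primes.
 \begin{enumerate}
  \item There exist a number field $F$, in which all $p\in\Sigma$ split completely, and absolutely simple abelian eightfolds $A_+$ and $A_-$ over $F$ with the following properties.
  They are not isogenous over $\overline F$.
  At every place $v$ above $\Sigma$, they are totally degenerate, and $T_\ell(A_+)\cong T_\ell(A_-)$ as $G_{F_v}$-modules for all primes $\ell$.
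  \item The varieties $A=\Res_{F/\QQ}A_+$ and $B=\Res_{F/\QQ}A_-$ satisfy $\Hom(A_{\overline\QQ},B_{\overline\QQ})=0$.
  At every $p\in\Sigma$, they are totally degenerate, and $T_\ell(A)\cong T_\ell(B)$ as $G_{\QQ_p}$-modules for all primes $\ell$.
 \end{enumerate}
\end{Theorem}

\subsection{Two families of eightfolds}
Let $\HH$ be the algebra of Hamilton quaternions over $\QQ$, and identify $\HH^2$ with $\QQ^8$ using the basis $1,i,j,k$.
Let $P_1,\dots,P_5\in\Mat_8(\ZZ)$ be given by left multiplication with
$$
 \begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&a\\\bar a&0\end{pmatrix},\quad a=1,i,j,k.
$$
These $8\times8$ matrices are symmetric and generate $\Mat_2(\HH)$.
Writing $P(x)=\sum x_iP_i$, we have
\begin{equation}\label{eq: clifford}
 P(x)P(y)+P(y)P(x)=2\sum x_iy_i,\qquad P_1P_2P_3P_4P_5=-1.
\end{equation}

For a $p$-adic field $K$, let
$$
 \Omega(K):=\{\omega=(t,u_1,\dots,u_5)\in K^6\ \mid\ 0<|t|<1,\ |u_i-1|<|p|\}
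$$
and put $x_i:=\log_pu_i$, so that $u_i=\exp x_i$.
Let $w_\pm$ be the symmetric matrix with entries
$$
 (w_\pm)_{jk}=t^{\delta_{jk}}\prod_{i=1}^5u_i^{\pm(P_i)_{jk}},
$$
where $\delta_{jk}$ is the Kronecker symbol, and let $Q_\pm$ be its entrywise $16$th power.
The period matrix $Q_\pm$ defines a totally degenerate abelian eightfold $A_\pm(\omega)$ over $K$, with $\LL$-invariant
$$
 \LL_\pm(\omega)=\nu_p(t)^{-1}\big(\log_pt\pm P(x)\big).
$$

\begin{Lemma}\label{lem: isomorphic}
 If $\omega\in\Omega(\QQ_p)$ satisfies $|x_2|<|x_1|$, then $T_\ell(A_+(\omega))\cong T_\ell(A_-(\omega))$ as $G_{\QQ_p}$-modules for all primes $\ell$.
\end{Lemma}

\begin{proof}
These modules are extensions of $\ZZ_\ell^8$ by $\ZZ_\ell(1)^8$ with classes
$$
 c_\pm=16\Big([t]\pm\sum[u_i]P_i\Big)\,\in\,\Mat_8\big(H^1(G_{\QQ_p},\ZZ_\ell(1))\big),
$$
where brackets denote Kummer classes.
If $\ell\neq p$, then $[u_i]=0$ and $c_+=c_-$.

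If $\ell=p$, then $\sum[u_i]P_i=p^{-2}P(x)\cdot[\exp p^2]$.
Put $M:=P_2-(x_2/x_1)P_1$.
By \eqref{eq: clifford}, we have $MP(x)=-P(x)M$, and $M^2=1+(x_2/x_1)^2$ is a unit.
So $M\in\GL_8(\ZZ_p)$ and $Mc_+=c_-M$, which gives the isomorphism.
\end{proof}

Over a field of degree five, the two families are separated by an open condition.

\begin{Lemma}\label{lem: separate}
 Let $K/\QQ_p$ be unramified of degree $5$.
 There is a non-empty, open, $\Gal(K/\QQ_p)$-stable subset $U\subset\Omega(K)$ such that $A_+(\omega)$ and $A_-(\omega')$ are absolutely simple and not isogenous over $\overline K$ for all $\omega,\omega'\in U$.
\end{Lemma}

\begin{proof}
Choose $t$ such that $\mu:=\log_pt$ generates $K$.
Choose a $\QQ_p$-basis $x_1,\dots,x_5$ of $K$ so small that $|x_i|<|p|$ and $|x_i|<|\sigma\mu-\sigma'\mu|$ for all $\sigma\neq\sigma'$ in $\Gal(K/\QQ_p)$.
This defines a point $\omega_0\in\Omega(K)$.
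Suppose that $M\in\Mat_8(\QQ_p)$ satisfies $M\LL_+(\sigma\omega_0)=\LL_-(\sigma'\omega_0)M$, that is,
$$
 (\sigma\mu-\sigma'\mu)M+MP(\sigma x)+P(\sigma'x)M=0.
$$
If $\sigma\neq\sigma'$, then comparing norms gives $M=0$.
If $\sigma=\sigma'$, then $M$ anticommutes with each of the five $P_i$.
So it anticommutes with their product $-1$, and again $M=0$.

Injectivity of the $\QQ_p$-linear map $M\mapsto M\LL_+(\omega)-\LL_-(\omega')M$ is an open condition on $(\omega,\omega')$.
So is linear independence of the $x_i$ over $\QQ_p$.
Both therefore hold on the union $U$ of the conjugates of a small neighbourhood of $\omega_0$.
By Proposition \ref{prop: dictionary}, the first condition excludes non-zero homomorphisms over $\overline K$.
The second shows that $\End^0(A_\pm(\omega)_{\overline K})$ is the centraliser of the $P_i$, which is the division algebra $\HH^{\rm op}$.
\end{proof}

These eightfolds are of type III with $r=4$. In particular, the value $\delta=4$ occurs.

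\subsection{An algebraic parameter space}

\begin{Proposition}\label{prop: algebraic}
 There is a geometrically integral variety $S$ over $\QQ$ with the following data.
 To each point $s\in S(F)$ over a field $F$, there are attached projective $F$-schemes $X_\pm(s)$, compatibly with field extensions.
 For each prime $p$ and each $p$-adic field $K$, there is an $\operatorname{Aut}(K/\QQ_p)$-equivariant map $\varphi:\Omega(K)\to S(K)$ such that
 \begin{enumerate}
  \item $X_\pm(\varphi(\omega))\cong A_\pm(\omega)$ for all $\omega$, and
  \item the image of every non-empty open subset of $\Omega(K)$ contains a non-empty open subset of $S^{\rm sm}(K)$.
 \end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: equations.}
Let $w$ be $w_+$ or $w_-$, and put $w[m]:=\prod_{j,k}w_{jk}^{m_jm_k}$ for $m\in\ZZ^8$.
Define
$$
 \theta_a(z):=\sum_{m\equiv a\ (4)}w[m]^2z^m,\qquad \vartheta_c:=\sum_{m\equiv c\ (8)}w[m]
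$$
for $a\in(\ZZ/4)^8$ and $c\in(\ZZ/8)^8$.
Translation of $z$ by the period indexed by $n\in\ZZ^8$ multiplies $\theta_a$ by $(w[n]^8z^n)^{-4}$.
Comparing Laurent coefficients, we see that the $\theta_a$ are a basis of the functions with this property.
So they are a basis of the sections of the fourth power of an ample line bundle on $A_\pm(\omega)$.
By the theorems of Lefschetz and Mumford \cite[Theorem 10]{Mu70}, such a basis embeds an abelian variety as a scheme-theoretic intersection of quadrics.

The identity $w[m]^2w[m']^2=w[m+m']\,w[m-m']$ gives the classical addition formula
\begin{equation}\label{eq: addition}
 \theta_a(z)\theta_{a'}(z)=\sum_{n\equiv a+a'\ (4)}\vartheta_{2a-n}\,w[n]\,z^n.
\end{equation}
In particular, the $\vartheta_c$ do not all vanish, so they define a point $\vartheta^\pm(\omega)$ of a projective space $\PP$.
For any point $(s_c)\in\PP(F)$, consider the scheme cut out by all quadrics $\sum\gamma_{a,a'}Y_aY_{a'}$ with
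$$
 \sum_{a+a'\equiv n\ (4)}\gamma_{a,a'}\,s_{2a-n}=0\qquad\text{for all }n\in(\ZZ/8)^8.
$$
Its formation commutes with field extensions.
By \eqref{eq: addition}, it is $A_\pm(\omega)$ if $(s_c)=\vartheta^\pm(\omega)$.
For $s\in(\PP\times\PP)(F)$, let $X_+(s)$ and $X_-(s)$ be the schemes attached to the two components of $s$.

We may view the $\vartheta_c^\pm$ as elements of $\ZZ[u_1^{\pm1},\dots,u_5^{\pm1}][[t]]$.
Let $S\subset\PP\times\PP$ be defined by all bihomogeneous polynomials over $\QQ$ that vanish on these series.
The complex relations among the series are spanned by the rational ones, and $\CC[u_1^{\pm1},\dots,u_5^{\pm1}][[t]]$ is a domain.
Hence $S$ is geometrically integral.
The map $\varphi:=(\vartheta^+,\vartheta^-)$ is $K$-analytic and equivariant, takes values in $S(K)$, and satisfies (1).

\smallskip
\emph{Step 2: we have $\dim S\leq6$.}
Let $J\subset\Mat_8(\QQ)\times\Mat_8(\QQ)$ be spanned by $(1,1)$ and the $(P_i,-P_i)$, and let $z_0,\dots,z_5$ be the corresponding coordinates on $J\otimes\CC$.
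Let $\mathfrak H$ be the Siegel upper half space of degree $8$, and put $\mathfrak H_J:=(J\otimes\CC)\cap\mathfrak H^2$.
Substitute $t=e^{\pi\sqrt{-1}z_0/64}$ and $u_i=e^{\pi\sqrt{-1}z_i/64}$.
Then $\vartheta_c^\pm$ becomes the theta constant with characteristic $(c/8,0)$, evaluated at $z_0\pm\sum z_iP_i$.
By uniqueness of Fourier expansions, $S_\CC$ is the Zariski closure of the image of $\mathfrak H_J$.

Products of two such theta constants are modular forms of weight one for a torsion-free congruence subgroup $\Gamma\subset\Sp_{16}(\ZZ)$ \cite[Chapter V]{Ig}.
By \eqref{eq: addition}, which also holds over $\CC$, they have no common zero.
So the theta constants define an algebraic morphism $\Gamma\backslash\mathfrak H\to\PP$.
It remains to show that the image of $\mathfrak H_J$ in $(\Gamma\backslash\mathfrak H)^2$ lies in an algebraic subvariety of dimension $6$.
This is part of Satake's construction \cite{Sa}, and we recall the argument.

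By \eqref{eq: clifford}, $J$ is closed under $(x,y)\mapsto xy+yx$, and hence under $(x,y,y')\mapsto xyy'+y'yx$.
Let $\mathfrak s$ be the span of the products $xy$ with $x,y\in J$.
It is stable under transposition, and its symmetric elements form $J$.
For $a\in\mathfrak s$ and $x,y\in J$, we have $ax+xa^t\in J$, and so $[a,xy]=(ax+xa^t)y-x(a^ty+ya)$ lies in $\mathfrak s$.
Therefore,
$$
 \mathfrak g:=\left\{\begin{pmatrix}a&x\\y&-a^t\end{pmatrix}\ \Big|\ a\in\mathfrak s,\ x,y\in J\right\}
$$
is a Lie subalgebra of $\mathfrak{sp}_{16}\times\mathfrak{sp}_{16}$.
It is perfect and stable under transposition.
Hence it is the Lie algebra of a connected semi-simple $\QQ$-subgroup $G$, on which inverse transposition is a Cartan involution.

The $G(\RR)^0$-orbit of $\sqrt{-1}\cdot(1,1)$ is thus the symmetric space of $G$.
Its real dimension is that of the space of symmetric elements of $\mathfrak g$, namely $12$.
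The orbit contains all $x+\sqrt{-1}\,e^{2a}$ with $x,a\in J\otimes\RR$.
These points make up $\mathfrak H_J$, since the logarithm of a positive definite matrix is a polynomial in that matrix.
As $\mathfrak H_J$ is closed of real dimension $12$, it is the whole orbit.

So $\mathfrak H_J$ is a hermitian symmetric domain, and $\Gamma_J:=G(\RR)^0\cap\Gamma^2$ is a torsion-free arithmetic group.
By Borel's theorem \cite[Theorem 3.10]{Bo}, holomorphic maps between such arithmetic quotients are algebraic for the Baily--Borel structures.
Applying this to $\Gamma_J\backslash\mathfrak H_J\to(\Gamma\backslash\mathfrak H)^2$, we obtain $\dim S\leq6$.

\smallskip
\emph{Step 3: openness.}
The point $\varphi(\omega)$ determines $A_+(\omega)$, and hence $Q_+$ up to the action of $\GL_8(\ZZ)\times\GL_8(\ZZ)$.
Since $1,P_1,\dots,P_5$ are linearly independent, $Q_+$ determines $\omega$ up to finitely many choices.
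So $\varphi$ has countable fibres.
By the constant rank theorem, every non-empty open subset of $\Omega(K)$ then contains a non-empty open set $U'$ on which $\varphi$ is an immersion.

Stratify $S$ by $S_0=S^{\rm sm}$, the smooth locus $S_1$ of the reduced complement, and so on.
Let $j$ be minimal such that $\varphi(U')$ meets $S_j$.
Then $U'\cap\varphi^{-1}(S_j)$ is a non-empty open subset of $K^6$ that is immersed into $S_j(K)$.
By Step 2, this forces $j=0$ and $\dim S=6$.
The inverse function theorem now gives (2).
\end{proof}

\subsection{Descent to a number field}
We use the following form of \cite[Th\'eor\`eme 1.3]{MB}.

\begin{Theorem}[Moret-Bailly]\label{thm: MB}
 Let $Y$ be a smooth and geometrically integral variety over $\QQ$.
 For each of finitely many primes $p$, let $K_p/\QQ_p$ be a finite Galois extension and let $\mathcal V_p\subset Y(K_p)$ be non-empty, open, and Galois-stable.
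 Then there exist a number field $F$ and a point $s\in Y(F)$ such that, for each of these $p$, the algebra $F\otimes_\QQ K_p$ is a product of copies of $K_p$ and every embedding $F\to K_p$ sends $s$ into $\mathcal V_p$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm: isogeny}]
For $p\in\Sigma$, let $K_p=\QQ_p$ and let $U_p\subset\Omega(\QQ_p)$ be the open set where $|x_2|<|x_1|$.
Choose one more prime $p_0\notin\Sigma$, and let $K_{p_0}$ and $U_{p_0}$ be as in Lemma \ref{lem: separate}.
For $p\in\Sigma\cup\{p_0\}$, let $\mathcal V_p$ be the interior of $\varphi(U_p)\cap S^{\rm sm}(K_p)$.
It is non-empty and Galois-stable by Proposition \ref{prop: algebraic}.
Theorem \ref{thm: MB} provides a number field $F$, completely split at $\Sigma$, and a point $s\in S^{\rm sm}(F)$.

Along every embedding $\iota:F\to K_p$, the scheme $X_\pm(s)$ becomes $A_\pm(\omega_\iota)$ for some $\omega_\iota\in U_p$ that is the same for both signs.
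In particular, $X_\pm(s)$ is a smooth projective variety.
Let $A_\pm$ be its Albanese variety over $F$.
The base change of $A_\pm$ along $\iota$ is again $A_\pm(\omega_\iota)$, so (1) follows from Lemmas \ref{lem: isomorphic} and \ref{lem: separate}.

Finally, we have
$$
 (\Res_{F/\QQ}A_\pm)_{K_p}\,\cong\,\prod_{\iota:F\to K_p}A_\pm(\omega_\iota).
$$
For $p\in\Sigma$, these products are totally degenerate, and Lemma \ref{lem: isomorphic} identifies their Tate modules factor by factor.
For $p=p_0$, Lemma \ref{lem: separate} shows that there is no non-zero geometric homomorphism from any factor of the first product to any factor of the second.
This proves (2).
\end{proof}

\end{document}
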